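\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Partial-sum identities]{Partial-sum identities for all
Virasoro minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warnaar wrote the partial sums of the two Rogers--Ramanujan theta series
as weighted sums of Schur polynomials. We extend this to every character
of every Virasoro minimal model, using products of Gordon and
Forrester--Baxter polynomials. We also give a multiple series
transformation of the kind Warnaar asked for, and treat Bressoud's even
moduli.
\end{abstract}

\maketitle

\section{Introduction}
Write $(a)_n=(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$ and
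$(a_1,\dots,a_m)_n=(a_1)_n\cdots(a_m)_n$.
In the form in which they are usually proved, the Rogers--Ramanujan
identities state that
\begin{equation}\label{RR}
\sum_{n=0}^{\infty}\frac{q^{n(n+2-i)}}{(q)_n}
=\frac{1}{(q)_{\infty}}\sum_{j=-\infty}^{\infty}(-1)^jq^{j(5j+5-2i)/2},
\qquad i\in\{1,2\}.
\end{equation}
Their left sides count the case $k=2$ of Gordon's partitions \cite{Gordon61}.
For $k\geq 1$, $0\leq i\leq k$ and $N\geq 1$ define the Gordon polynomial
\begin{equation}\label{Gdef}
G_{i,N}(x)=\sum x^{f_1+\cdots+f_N}q^{f_1+2f_2+\cdots+Nf_N},
\end{equation}
summed over nonnegative integers $f_1,\dots,f_N$ with $f_1\leq i-1$ and
$f_j+f_{j+1}\leq k-1$ for $1\leq j<N$. We put $G_{i,0}=1$, so that
$G_{0,N}=\delta_{N,0}$. The dependence on $k$ is suppressed, as it is in
the weights
\begin{equation}\label{wdef}
w_{N,j}(x)=(-1)^jx^{kj}q^{\binom{j+1}{2}+kj(N-j+1)}\frac{(xq)_{N-j}}{(q)_j},
\qquad 0\leq 2j\leq N.
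\end{equation}

For $k=2$, $G_{1,N}(1)$ and $G_{2,N}(1)$ are the Schur polynomials
$d_{N+2}$ and $e_{N+2}$. Warnaar \cite[Thm.~1.1]{Warnaar02} discovered that
they express the partial sums of the theta series in \eqref{RR}.
His result is the case $k=2$ of
\begin{equation}\label{p2}
\sum_{j=-\lceil N/2\rceil}^{\lfloor N/2\rfloor}
(-1)^jq^{j((2k+1)(j+1)-2i)/2}
=\sum_{j=0}^{\lfloor N/2\rfloor}w_{N,j}(1)\,G_{i,N-2j}(1).
\end{equation}
The prototype of such identities is due to Shanks \cite{Shanks51}, and
Chapman \cite{Chapman03} reproved Warnaar's result with Schur's involution.
For general $k$, \eqref{p2} is implicit in two other works.
It is a Bailey inverse of the bosonic formula for the Gordon polynomials
of Feigin and Loktev \cite{FL01}. For odd $N$ it also amounts, after
$q\to 1/q$, to the cyclotomic expansions that Hikami and Lovejoy
\cite{HL15} obtained for the torus knots $T(2,2k+1)$.

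The theta series in \eqref{p2} are the numerators of the characters of
the Virasoro minimal models $M(2,2k+1)$. Our aim is to pass to all minimal
models. Fix coprime integers $2\leq p<p'$ and integers $1\leq r<p$,
$1\leq s<p'$. Put $\epsilon(\mu)=\pm1$ if $\mu\equiv\pm r\pmod{2p}$ and
$\epsilon(\mu)=0$ otherwise. The normalized characters of $M(p,p')$ are
\cite{RC85}
\begin{equation*}
\chi_{r,s}^{p,p'}=\frac{1}{(q)_{\infty}}
\sum_{\mu\in\Z}\epsilon(\mu)q^{\Delta(\mu)},\qquad
\Delta(\mu)=\frac{(p'\mu-ps)^2-(p'r-ps)^2}{4pp'}.
\end{equation*}
When $\epsilon(\mu)\neq0$, the exponent $\Delta(\mu)$ is a nonnegative
integer, the level of a singular vector in the Verma module.

Write $p'=kp+p_0$ with $0<p_0<p$. Let
$\qbin{n}{m}=(q)_n/(q)_m(q)_{n-m}$ for integers $0\leq m\leq n$, and
$\qbin{n}{m}=0$ for all other $m$, half-integers included. For integers
$b,t$ and $L\geq 0$ we need the Forrester--Baxter polynomials
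\cite{FB85,ABBBFV87}
\begin{equation}\label{Xdef}
X_L(b,t)=\sum_{\mu\in\Z}\epsilon(\mu)\,q^{(\mu-r)(p_0(\mu+r)-2pt)/4p}
\qbin{L}{(L+\mu-b)/2}.
\end{equation}
Finally set
\begin{equation}\label{bti}
b=\Bigl\lfloor\frac{ps}{p'}\Bigr\rfloor,\quad
t=\Bigl\lceil\frac{p_0b}{p}\Bigr\rceil,\quad i=s-kb-t,\quad
Q_i(z)=\frac{z(kz-2i)}{4}.
\end{equation}
We shall see that $0\leq i\leq k$, so that for $c,M\geq0$ we may define
\begin{multline*}
Y_{c,M}=q^{Q_i(c+1)-Q_i(r-b)}X_c(b+1,t)\,G_{i,M}(q^c)\\
+q^{Q_i(-c)-Q_i(r-b)}X_c(b,t)\,G_{k-i,M}(q^c).
\end{multline*}

\begin{theorem}\label{thm}
For all $p,p',r,s$ as above and all $N\geq 0$,
\begin{multline}\label{main}
\sum_{|p'\mu-ps|<p'(N+1)}\epsilon(\mu)q^{\Delta(\mu)}\\
=\sum_{j=0}^{\lfloor N/2\rfloor}\sum_{c=0}^{N-2j}
(-1)^jq^{\binom{j+1}{2}+kj(N-j+1)}\frac{(q)_{N-j}}{(q)_j(q)_c}\,
Y_{c,N-2j-c}.
\end{multline}
Each $Y_{c,M}$ is a polynomial in $q$ with nonnegative integer
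coefficients.
\end{theorem}

The left side is the numerator of the character, cut off by level.
Every term on the right is a polynomial. With
$P_N=\sum_{c=0}^NY_{c,N-c}/(q)_c$ the right side equals
$\sum_jw_{N,j}(1)P_{N-2j}$, which has the shape of \eqref{p2}.
Since $w_{N,0}(1)=(q)_N$ and $w_{N,j}(1)=O(q^{N+1})$ for $j\geq1$, only
$j=0$ survives for large $N$. Thus $P_N\to\chi_{r,s}^{p,p'}$, and the
limit of \eqref{main} equates the character with a series of nonnegative
terms, as \eqref{RR} does.

For $p=2$ and $s\leq k$ we have $b=t=0$ and $i=s$. By \eqref{rec2} and
\eqref{walls} below, $X_c(0,0)=0$ and $X_c(1,0)=\delta_{c,0}$, so
\eqref{main} reduces to \eqref{p2}. Warnaar's theorem is the case
$(p,p')=(2,5)$. For $p\geq3$ the theorem is, to our knowledge, new.
The simplest such case is the vacuum character of the Ising model
$M(3,4)$, for which
\begin{equation}\label{Ising}
P_N=\sum_{m=0}^{\lfloor N/2\rfloor}\frac{q^{2m^2}}{(q)_{2m}}.
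\end{equation}
The use of Forrester--Baxter polynomials to reach other minimal models
goes back to work on Bailey's lemma such as \cite{FQ97}. Fermionic
expressions for all the characters themselves are given in \cite{Welsh05}.

Section~\ref{secp} proves Theorem~\ref{thm}, independently of
\cite{Warnaar02,FL01,HL15}. Section~\ref{secd} is a discussion in three
parts. The first addresses a problem left open in \cite{Warnaar02}, that
of deriving partial-sum identities from a multiple series extension of a
transformation of Watson and Sears. The second treats even moduli.
The third describes a sharper statement that we have not been able to prove.

\section{Proof of Theorem \ref{thm}}\label{secp}
\subsection{A more general identity}
The theorem follows by linearity from an expansion of a single power
of $q$. We write $\one(S)$ for $1$ if $S$ is true and $0$ otherwise.

\begin{proposition}\label{prop}
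For integers $k\geq1$, $0\leq i\leq k$, $N\geq0$ and $z$,
\begin{multline}\label{key}
\one(-N\leq z\leq N+1)\,q^{Q_i(z)}\\
=\sum_{j=0}^{\lfloor N/2\rfloor}\sum_{c=0}^{N-2j}\frac{w_{N,j}(1)}{(q)_c}
\biggl(q^{Q_i(c+1)}\qbin{c}{(c+z-1)/2}G_{i,N-2j-c}(q^c)\\
+q^{Q_i(-c)}\qbin{c}{(c+z)/2}G_{k-i,N-2j-c}(q^c)\biggr).
\end{multline}
\end{proposition}

We first deduce the theorem. Take $b,t,i$ as in \eqref{bti}.
Since $p'$ does not divide $ps$, we have $b<ps/p'<b+1$ and $0\leq b<p$.
Also $kb+t=\lceil p'b/p\rceil\leq s$, whence
$0\leq i\leq s-p'b/p<p'/p<k+1$. So the proposition applies.

Put $z=\mu-b$ in \eqref{key}, multiply by
\[
\epsilon(\mu)\,q^{(\mu-r)(p_0(\mu+r)-2pt)/4p-Q_i(r-b)},
\]
and sum over $\mu\in\Z$. By \eqref{Xdef} the right side becomes that of
\eqref{main}. On the left, the condition $b-N\leq\mu\leq b+N+1$ is the
same as $|\mu-ps/p'|<N+1$. The exponent of $q$ is
\begin{multline*}
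\frac{(\mu-r)(p_0(\mu+r)-2pt)}{4p}+\frac{(\mu-r)(k(\mu+r-2b)-2i)}{4}\\
=\frac{(\mu-r)(p'(\mu+r)-2ps)}{4p}=\Delta(\mu).
\end{multline*}
This proves \eqref{main}.

For the second assertion we recall the standard argument for the
positivity of \eqref{Xdef}. In this paragraph $b$ and $t$ are arbitrary
integers. The two $q$-Pascal rules give, for $L\geq1$,
\begin{align}
X_L(b,t)&=X_{L-1}(b+1,t)+q^{(L+r-b)/2}X_{L-1}(b-1,t-1),\label{rec1}\\
X_L(b,t)&=X_{L-1}(b-1,t)+q^{(L-r+b)/2}X_{L-1}(b+1,t+1).\label{rec2}
\end{align}
The substitutions $\mu\to-\mu$ and $\mu\to2p-\mu$ negate $\epsilon(\mu)$,
and show respectively that
\begin{equation}\label{walls}
X_L(0,0)=0,\qquad X_L(p,p_0)=0.
\end{equation}
Call $(b,t)$ admissible if $0\leq b\leq p$ and $|pt-p_0b|<p$.
We claim that $X_L(b,t)$ is then a Laurent polynomial with nonnegative
coefficients. For $L=0$ it equals $\delta_{b,r}$. For $b\in\{0,p\}$ the
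only admissible pairs are those in \eqref{walls}. For $0<b<p$ put
$\eta=pt-p_0b$. If $\eta\geq0$, the two pairs on the right of
\eqref{rec1} have $\eta$ replaced by $\eta-p_0$ and $\eta-p+p_0$, and so
are admissible. If $\eta<0$, the pairs on the right of \eqref{rec2} have
$\eta$ replaced by $\eta+p_0$ and $\eta+p-p_0$, and are again admissible.
The claim follows by induction on $L$.

For the values \eqref{bti} we have $0\leq pt-p_0b<p$, so both $(b,t)$ and
$(b+1,t)$ are admissible. The difference $Q_i(z)-Q_i(z')$ is an integer
when $z\equiv z'\pmod 2$, and $X_c(b',t)=0$ unless $c\equiv r-b'\pmod 2$.
Hence $Y_{c,M}$ is a Laurent polynomial in $q$ with nonnegative integer
coefficients. Solving \eqref{main} recursively for $P_N$ shows that $P_N$
is a power series. As no cancellation occurs in the sum defining
$P_{c+M}$, the polynomial $Y_{c,M}$ has no negative powers of $q$.
This completes the proof of Theorem~\ref{thm}.

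\subsection{Proof of Proposition \ref{prop}}
We need two lemmas. The first concerns the truncated Rogers--Selberg series
\begin{equation}\label{Sdef}
S_{i,N}(x)=\sum_{0\leq2n\leq N}A_n(x)q^{-in}
-\sum_{0\leq2n<N}A_n(x)x^iq^{i(n+1)},
\end{equation}
where
\[
A_n(x)=w_{2n,n}(x)=(-1)^nx^{kn}q^{(2k+1)\binom{n+1}{2}}\frac{(xq)_n}{(q)_n}.
\]

\begin{lemma}\label{lem1}
For $0\leq i\leq k$ and $N\geq0$,
\begin{equation}\label{xp2}
S_{i,N}(x)=\sum_{j=0}^{\lfloor N/2\rfloor}w_{N,j}(x)\,G_{i,N-2j}(x).
\end{equation}
\end{lemma}

At $x=1$ this is \eqref{p2}. The formula of Feigin and Loktev \cite{FL01}
also carries the variable $x$, so we claim no novelty for the lemma.
We prove it by truncating the classical argument for Gordon's theorem in
\cite[Ch.~7]{Andrews76}.

\begin{lemma}\label{lem2}
For integers $y\geq0$ and $\nu\equiv y\pmod2$,
\[
\sum_{n=0}^{\lfloor y/2\rfloor}(-1)^nq^{\binom{n+1}{2}}
\qbin{y-n}{n}\qbin{y-2n}{(y+\nu)/2-n}=\one(|\nu|\leq y).
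\]
\end{lemma}

Granting these, fix $N$ and put
\begin{gather*}
E_i(z)=\one(-N\leq z\leq N+1)\,q^{Q_i(z)},\\
U_i(\nu)=\sum_{c=0}^Nq^{Q_i(c+1)}\qbin{c}{(c+\nu)/2}S_{i,N-c}(q^c).
\end{gather*}
Direct substitution gives
\begin{equation}\label{two}
w_{N-c,j}(q^c)=\frac{w_{N,j}(1)}{(q)_c},\qquad
Q_i(1-z)=Q_i(1)+Q_{k-i}(z).
\end{equation}
Hence, by Lemma~\ref{lem1} with $x=q^c$, the right side of \eqref{key}
equals
\begin{equation}\label{UU}
U_i(z-1)+q^{Q_i(1)}U_{k-i}(z).
\end{equation}

To evaluate $U_i$, note that
$A_n(q^c)=(-1)^nq^{\binom{n+1}{2}+kn(c+n+1)}\qbin{c+n}{n}$.
With $y=c+2n$ we have
\begin{align*}
Q_i(c+1)+kn(c+n+1)-in&=Q_i(y+1),\\
Q_i(c+1)+kn(c+n+1)+i(c+n+1)&=Q_i(-y-1).
\end{align*}
The two ranges in \eqref{Sdef} become $y+1\leq N+1$ and $-y-1\geq-N$.
Therefore
\[
q^{Q_i(c+1)}S_{i,N-c}(q^c)=\sum_{n\geq0}(-1)^nq^{\binom{n+1}{2}}
\qbin{y-n}{n}\bigl(E_i(y+1)-E_i(-y-1)\bigr).
\]
We insert this in $U_i(\nu)$ and sum first over $n$ with $y$ fixed.
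By Lemma~\ref{lem2} the result is the sum of $E_i(y+1)-E_i(-y-1)$ over
$y=|\nu|,|\nu|+2,\dots$. If $\nu<0$ we may start at $y=\nu$ instead,
because the added terms cancel under $y\to-y-2$. So for every $\nu$,
\[
U_i(\nu)=\sum_{m\geq0}\bigl(E_i(\nu+1+2m)-E_i(-\nu-1-2m)\bigr).
\]
The interval $[-N,N+1]$ is invariant under $z\to1-z$, so \eqref{two} gives
$q^{Q_i(1)}E_{k-i}(z)=E_i(1-z)$. Thus \eqref{UU} equals
\[
\sum_{m\geq0}\bigl(E_i(z+2m)-E_i(-z-2m)\bigr)
+\sum_{m\geq0}\bigl(E_i(-z-2m)-E_i(z+2m+2)\bigr).
\]
These finite sums telescope to $E_i(z)$, which is \eqref{key}.

\begin{proof}[Proof of Lemma \ref{lem1}]
From the definition of $A_n$,
\begin{align*}
(1-xq^{n+1})A_n(x)&=(1-xq)q^{-kn}A_n(xq),\\
(1-q^{n+1})A_{n+1}(x)&=-(1-xq)x^kq^{(k+1)n+2k+1}A_n(xq).
\end{align*}
For $N\geq1$ the difference $S_{i,N}(x)-S_{i-1,N}(x)$ equals
\[
\sum_{0\leq 2n<N}A_n(x)(xq^{n+1})^{i-1}(1-xq^{n+1})
+\sum_{0<2n\leq N}A_n(x)q^{-in}(1-q^n).
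\]
Use the first relation in the first sum. In the second sum shift
$n\to n+1$ and use the second relation. This yields
\begin{equation}\label{Srec}
S_{i,N}(x)-S_{i-1,N}(x)=(1-xq)(xq)^{i-1}S_{k-i+1,N-1}(xq).
\end{equation}
The calculation does not require $k$ or $i$ to be integers.

Let $R_{i,N}(x)$ be the right side of \eqref{xp2}, and let $1\leq i\leq k$.
The terms of \eqref{Gdef} with $f_1=i-1$ give
\[
G_{i,M}(x)-G_{i-1,M}(x)=(xq)^{i-1}G_{k-i+1,M-1}(xq),\qquad M\geq1,
\]
while $G_{i,0}-G_{i-1,0}=0$. Moreover
$w_{N,j}(x)=(1-xq)w_{N-1,j}(xq)$ for $2j<N$. So $R$ also satisfies
\eqref{Srec}. Finally $R_{i,0}=S_{i,0}=1$, and both $R_{0,N}$ and $S_{0,N}$
equal $A_{N/2}(x)$ for even $N$ and $0$ for odd $N$.
Induction on $N$, and for fixed $N$ on $i$, gives $R=S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Put $u=(y+\nu)/2$ and $v=(y-\nu)/2$. If $u$ or $v$ is negative, all terms
vanish. Otherwise the sum is
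\[
\qbin{u+v}{v}\sum_{n=0}^v\frac{(q^{-u},q^{-v})_n\,q^n}{(q,q^{-u-v})_n}
=\qbin{u+v}{v}\frac{(q^{-v})_v\,q^{-uv}}{(q^{-u-v})_v}=1,
\]
by the $q$-Chu--Vandermonde sum \cite[Eq.~(II.6)]{GR90}.
\end{proof}

\section{Discussion}\label{secd}
\subsection{A multiple series transformation}
In this subsection we use the notation of \cite{GR90} for basic
hypergeometric series, and $a,b,c,d,e$ are generic parameters.
Combining transformations of Watson and Sears
\cite[Eqs.~(III.18), (III.15)]{GR90} gives
\begin{multline}\label{WS}
{_8W_7}(a;b,c,d,e,q^{-n};q,a^2q^{n+2}/bcde)\\
=\frac{(aq,b,a^2q^2/bcde)_n}{(aq/c,aq/d,aq/e)_n}\,
{_4\phi_3}\Bigl[\genfrac{}{}{0pt}{}
{aq/bc,aq/bd,aq/be,q^{-n}}{aq/b,a^2q^2/bcde,q^{1-n}/b};q,q\Bigr].
\end{multline}
Warnaar \cite[\S3.1]{Warnaar02} observed that $b=aq^{n+1}$ and
$c,d,e\to\infty$ gives a partial-sum form of Euler's identity.
He stated without proof a double-sum identity with a free parameter $a$,
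which is \eqref{xp2} for $k=i=2$, $N=2n$ and $x=a$. He asked for a
multiple series extension of \eqref{WS} that implies it.

We recall the facts about Bailey pairs that we need \cite{Andrews84}.
The sequences $(\alpha,\beta)$ form a Bailey pair relative to $a$ if
$\beta_n=\sum_{j\leq n}\alpha_j/(q)_{n-j}(aq)_{n+j}$, or equivalently
\begin{equation}\label{inv}
\frac{1-a}{1-aq^{2n}}\,\alpha_n
=\sum_{r=0}^n(-1)^{n-r}q^{\binom{n-r}{2}}\frac{(a)_{n+r}}{(q)_{n-r}}\beta_r.
\end{equation}
The unit pair has $\beta_n=\delta_{n,0}$ and
\[
\alpha_n=u_n=(-1)^nq^{\binom n2}\frac{(1-aq^{2n})(a)_n}{(1-a)(q)_n}.
\]
Bailey's lemma produces a new pair by multiplying $\alpha_n$ by
$(c,d)_n(aq/cd)^n/(aq/c,aq/d)_n$ and replacing $\beta_n$ by
$\sum_{l\leq n}\mathcal B^a_{c,d}(n,l)\beta_l$, where
\[
\mathcal B^a_{c,d}(n,l)=
\frac{(c,d)_l\,(aq/cd)^l\,(aq/cd)_{n-l}}{(aq/c,aq/d)_n\,(q)_{n-l}}.
\]
Put $b=a\kappa q^n$ and $h=\kappa cde/aq$, and define
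\begin{gather*}
\mathcal M(r,l)=\frac{\kappa^l(c,d,e)_l\,(\kappa,hq^l)_{r-l}}
{(\kappa c,\kappa d,\kappa e)_r\,(q)_{r-l}},\qquad
\pi_n=\frac{(\kappa c,\kappa d,\kappa e)_n}{(aq/c,aq/d,aq/e)_n}
(-h)^{-n}q^{-\binom n2},\\
\Pi_n=\pi_n\prod_{m=1}^{k-1}
\frac{(\kappa c_m,\kappa d_m)_n}{(aq/c_m,aq/d_m)_n}
\Bigl(\frac{aq}{\kappa c_md_m}\Bigr)^n.
\end{gather*}

\begin{theorem}\label{thmW}
Let $k\geq1$, $n\geq0$ and
$Z=(a^2q^{n+2}/bcde)\prod_{m=1}^{k-1}(aq/c_md_m)$. Then
\begin{multline}\label{multi}
\frac{(\kappa,a\kappa)_n}{(q,aq)_n}\,
{_{2k+6}W_{2k+5}}(a;b,c,d,e,c_1,d_1,\dots,c_{k-1},d_{k-1},q^{-n};q,Z)\\
=\Pi_n\sum(-1)^{n-r_k}q^{\binom{n-r_k}{2}}
\frac{(a\kappa)_{n+r_k}}{(q)_{n-r_k}}\,\mathcal M(r_1,l_1)\\
\times\prod_{m=1}^{k-1}\mathcal B^{a\kappa}_{aq/c_m,aq/d_m}(r_{m+1},r_m)\,
\mathcal B^a_{c_m,d_m}(l_m,l_{m+1}),
\end{multline}
summed over $n\geq r_k\geq\dots\geq r_1\geq l_1\geq\dots\geq l_k=0$.
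\end{theorem}

\begin{proof}
We use the well-poised Bailey transform of \cite{Andrews01},
\[
\mathcal W_n(\alpha)=\sum_{j=0}^n
\frac{(\kappa)_{n-j}(a\kappa)_{n+j}}{(q)_{n-j}(aq)_{n+j}}\,\alpha_j,
\]
and the sequence
\[
\tau_j=\frac{(c,d,e)_j}{(aq/c,aq/d,aq/e)_j}
\Bigl(-\frac{aq}{cde}\Bigr)^jq^{-\binom j2}.
\]
We claim that every Bailey pair $(\alpha,\beta)$ relative to $a$ satisfies
\begin{equation}\label{kernel}
\mathcal W_n(\tau\alpha)=\pi_n\sum_{r=0}^n(-1)^{n-r}q^{\binom{n-r}{2}}
\frac{(a\kappa)_{n+r}}{(q)_{n-r}}\sum_{l=0}^r\mathcal M(r,l)\beta_l,
\end{equation}
where $\tau\alpha$ is the termwise product. For the unit pair this is
\eqref{WS}, multiplied by $(\kappa,a\kappa)_n/(q,aq)_n$ and with the
${_4\phi_3}$ summed in reverse order by means of
$(A)_{n-j}=(A)_n(-q/A)^jq^{\binom j2-nj}/(q^{1-n}/A)_j$.

By linearity it suffices to treat $\beta_n=\delta_{n,l}$. Let a prime
denote the substitution $(a,c,d,e)\to(aq^{2l},cq^l,dq^l,eq^l)$ with
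$\kappa$ fixed, so that $h'=hq^l$. Then $\alpha_j=0$ for $j<l$ and
$\alpha_{l+j}=(aq)_{2l}u'_j$. Since $\tau_{l+j}=\tau_l\tau'_j$, we get
\[
\mathcal W_n(\tau\alpha)=\tau_l\,(a\kappa)_{2l}\,\mathcal W'_{n-l}(\tau'u')
\]
for $n\geq l$. Apply the unit case to the last factor, and use
\[
\pi_n=\pi_l\pi'_{n-l},\qquad \tau_l=\pi_l\mathcal M(l,l),\qquad
\mathcal M(r,l)=\mathcal M(l,l)\mathcal M'(r-l,0).
\]
This gives \eqref{kernel}.

Now let $(\alpha,\beta)$ arise from the unit pair by $k-1$ applications of
Bailey's lemma, with parameters $(c_m,d_m)$ for $m=k-1,\dots,1$.
Then $\mathcal W_n(\tau\alpha)$ is the left side of \eqref{multi}.
By \eqref{inv} and \eqref{kernel}, the sequences
\[
\frac{1-a\kappa q^{2n}}{1-a\kappa}\,\frac{\mathcal W_n(\tau\alpha)}{\pi_n}
\qquad\text{and}\qquad\sum_{l=0}^n\mathcal M(n,l)\beta_l
\]
form a Bailey pair relative to $a\kappa$. Apply Bailey's lemma to this
pair with parameters $(aq/c_m,aq/d_m)$ for $m=1,\dots,k-1$. This replaces
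$\pi_n$ by $\Pi_n$ in the first sequence, and \eqref{inv} for the resulting
pair is \eqref{multi}.
\end{proof}

For $k=1$ the theorem is \eqref{WS}. The right side is a $(2k-1)$-fold sum,
but $k-1$ of the sums can be carried out when $c,d,e$ and all $c_m,d_m$
tend to infinity. The result is
\begin{multline}\label{lim}
\sum_{j=0}^n\frac{(\kappa)_{n-j}(a\kappa)_{n+j}}{(q)_{n-j}(aq)_{n+j}}\,
a^{kj}q^{kj^2}u_j\\
=\sum_{r=0}^n(-a^k\kappa^{k+1})^{n-r}q^{\binom{n-r}{2}+k(n^2-r^2)}
\frac{(a\kappa)_{n+r}}{(q)_{n-r}}\,g_r,
\end{multline}
where
\[
g_r=\sum_{r=N_0\geq N_1\geq\dots\geq N_k=0}\;\prod_{m=1}^k
a^{N_m}q^{N_m^2}\,
\frac{(\kappa^mq^{2(m-1)r-2N_1-\cdots-2N_{m-1}})_{N_{m-1}-N_m}}
{(q)_{N_{m-1}-N_m}}.
\]
The collapse uses the $q$-binomial theorem, as in a related computation of
Hikami and Lovejoy \cite[\S3]{HL15}. Define operators on sequences by
\[
(\mathcal E\beta)_n=\sum_{l=0}^n\frac{\beta_l}{(q)_{n-l}},\qquad
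(D_a\beta)_n=a^nq^{n^2}\beta_n,\qquad
(O_{v,\rho}\beta)_n=\rho^{-n}\beta_{n-v},
\]
with $\beta_n=0$ for $n<0$. On generating functions $\mathcal E$ is
division by $(z)_\infty$. Since
$(z)_\infty/(z/\rho)_\infty=\sum_j(\rho)_j(z/\rho)^j/(q)_j$, we obtain
\begin{equation}\label{conj}
D_{a\kappa}^{-1}\mathcal E^{-1}O_{v,\rho}\,\mathcal ED_a
=\sum_{v'\geq v}\frac{(\rho)_{v'-v}}{(q)_{v'-v}}\,
a^{-v'}q^{v'^2}O_{v',\rho\kappa q^{2v'}}.
\end{equation}
In the limit, $\Pi_n\to\kappa^n(a\kappa)^{kn}q^{kn^2}$. The matrices
$\mathcal B^a_{c_m,d_m}$ and $\mathcal B^{a\kappa}_{aq/c_m,aq/d_m}$ tend to
$\mathcal ED_a$ and $D_{a\kappa}^{-1}\mathcal E^{-1}$, and $\mathcal M$
tends to \eqref{conj} with $(v,\rho)=(0,\kappa)$. So for fixed $r_k=r$ the
inner sum in \eqref{multi} becomes the $r$th term of
\[
(D_{a\kappa}^{-1}\mathcal E^{-1})^kO_{0,\kappa}(\mathcal ED_a)^k\delta,
\qquad \delta=(1,0,0,\dots).
\]
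Apply \eqref{conj} $k$ times, with summation indices
$v_1\leq\dots\leq v_k=r$, and put $N_m=r-v_m$. The term equals
$\kappa^{-r}(a\kappa)^{-kr}q^{-kr^2}g_r$, which proves \eqref{lim}.

When $\kappa=q$, that is $b=aq^{n+1}$, the left side of \eqref{lim} is the
partial sum $\sum_{j\leq n}a^{kj}q^{kj^2}u_j$. If also $k=2$, then
$g_r=\sum_la^lq^{l^2}\qbin{2r+1-l}{l}$, and \eqref{lim} is term by term
Warnaar's double-sum identity.

\subsection{Even moduli}
Lemma~\ref{lem1} has a companion for Bressoud's partitions
\cite{Bressoud79}. For $k\geq2$ and $0\leq i\leq k$, let $B_{i,N}(x)$ be
defined as $G_{i,N}(x)$ is, with the added condition that
$jf_j+(j+1)f_{j+1}\equiv i-1\pmod2$ whenever $f_j+f_{j+1}=k-1$.
Let $\hat S_{i,N}(x)$ be \eqref{Sdef} with $A_n(x)$ replaced by
\[
\hat A_n(x)=(-1)^nx^{(k-1)n}q^{kn(n+1)}\frac{(x^2q^2;q^2)_n}{(q^2;q^2)_n}.
\]
In particular $\hat S_{i,N}(1)$ is the sum of $(-1)^jq^{j(kj+k-i)}$ over
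$-\lceil N/2\rceil\leq j\leq\lfloor N/2\rfloor$.

\begin{theorem}\label{thmB}
For $k\geq 2$, $0\leq i\leq k$ and $N\geq0$,
\[
\hat S_{i,N}(x)=\sum_{j=0}^{\lfloor N/2\rfloor}
(xq)_{N-2j}\,\hat A_j(xq^{N-2j})\,\sigma_j\,B_{i,N-2j}(x),
\]
where $\sigma_j=1$ if $i+(k+1)N$ is even, and
$\sigma_j=q^{-j}(1+xq^{N+1})/(1+xq^{N-2j+1})$ otherwise.
\end{theorem}

\begin{proof}
Let $N\geq1$. Equation \eqref{Srec} with
$(k,i,x,q)\to((k-1)/2,i/2,x^2,q^2)$ reads
\begin{equation}\label{B1}
\hat S_{i,N}(x)-\hat S_{i-2,N}(x)
=(1-x^2q^2)(xq)^{i-2}\hat S_{k-i+1,N-1}(xq).
\end{equation}
Put $T_N=q^{-N/2}(1+xq^{N+1})\hat A_{N/2}(x)$ for even $N$ and $T_N=0$ for
odd $N$. The definition gives $\hat S_{1,N}+xq\hat S_{-1,N}=T_N$.
Together with \eqref{B1} for $i=1$ this yields
\begin{equation}\label{B2}
\hat S_{1,N}(x)=(1-xq)\hat S_{k,N-1}(xq)+T_N/(1+xq).
\end{equation}
Sorting partitions by $f_1$ gives, for $M\geq1$ and $2\leq i\leq k$,
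\begin{gather*}
B_{1,M}(x)=B_{k,M-1}(xq),\\
B_{i,M}(x)-B_{i-2,M}(x)=(1+xq)(xq)^{i-2}B_{k-i+1,M-1}(xq).
\end{gather*}
The parity of $i+(k+1)N$, and with it $\sigma_j$, is unchanged under
$(i,N,x)\to(k-i+1,N-1,xq)$. So the right side of the theorem satisfies
\eqref{B1} for $2\leq i\leq k$, where the term $j=N/2$ cancels. It also
satisfies \eqref{B2}, where that term supplies $T_N/(1+xq)$.
The two sides agree for $N=0$ and for $i=0$, and induction finishes the
proof.
\end{proof}

\subsection{A sharper statement}
For $p=2$ and $s\leq k$ the double sum in \eqref{main} is a single sum
over polynomials with nonnegative coefficients. One would like such a
single sum for every minimal model, and we have not achieved this.
It cannot be done with the weights and truncation of Theorem~\ref{thm}:
these determine $P_N$, and \eqref{Ising} is not a polynomial for $N\geq2$.

For $r=s=1$ knot theory offers a candidate. In \eqref{wdef} replace $k$ by
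the rational number $(pp'-2)/4$, and define $H_1,H_2,\dots$ by
\begin{multline*}
(-1)^{n-1}\sum_{j=-(n-1)/2}^{(n-1)/2}
\bigl(q^{pp'j^2+(p'-p)j}-q^{pp'j^2+(p'+p)j+1}\bigr)\\
=\sum_{j=0}^{n-1}w_{2n-1,j}(1)\,H_{n-j}.
\end{multline*}
For odd $n$ the left side is a partial sum of
$(q)_\infty\chi_{1,1}^{p,p'}$. Morton's formula for the colored Jones
polynomial, in the form given in \cite[\S\S2--3]{HL15}, shows that
$H_n=q^{k(n^2-1)}C_{n-1}$, where the $C_n$ are the cyclotomic coefficients
of the torus knot $T(p,p')$. By Habiro's theorem \cite{Habiro08} these are
Laurent polynomials with integer coefficients. For $p=2$ the $H_n$ are
Gordon polynomials. For $(p,p')=(3,4)$ one finds $H_1=1$,
$H_2=q^{1/2}(1+q+q^2+q^3+q^4)$ and
\[
H_3=1+q^2+q^3+2q^4+2q^5+2q^6+2q^7+3q^8+2q^9+2q^{10}+q^{11}+q^{12}.
\]
We do not know whether the coefficients of $H_n$ are nonnegative for all
$p$, $p'$ and $n$.

\end{document}
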